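# Blossom complexes and the topology of graphs with bounded matching number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{NM}_k(G)$ be the complex of edge sets of a graph $G$ that contain no matching of size $k$. For every $G$ we construct a complex of dimension at most $3k-4$ that is equivariantly homotopy equivalent to $\mathrm{NM}_k(G)$. We use it to extend the theorem of Linusson, Shareshian and Welker from complete graphs to all complete multipartite graphs, answering their question. We also determine the symmetric group action for complete graphs and prove both of their conjectures. Finally, we show that $\mathrm{NM}_k(G)$ is always $(3k-3)$-collapsible, which strengthens the Leray bound of Holmsen and Lee.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite simple graph with $E\ne\emptyset$ and $n=|V|$. We fix $k\ge2$ and put $m=k-1$. With $\nu$ denoting the matching number,
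$$\mathrm{NM}_k(G)=\{H\subseteq E:\nu(H)<k\}.$$

### Previous results

Linusson, Shareshian and Welker [LSW] proved that $\mathrm{NM}_k(K_n)$ is homotopy equivalent to a wedge of $(3k-4)$-spheres, and $\mathrm{NM}_k(K_{r,s})$ to a wedge of $(2k-3)$-spheres. They counted the spheres and posed four problems.

1. What is the homotopy type for a complete multipartite graph? Is it a wedge of spheres of one dimension?
2. What is the $S_n$-module $\widetilde H_{3k-4}(\mathrm{NM}_k(K_n))$?
3. (Conjecture.) For $n=2k$, this module is the sign twist of the top homology of Hanlon's tree poset [Ha].
4. (Conjecture.) The module $\widetilde H_{2k-3}(\mathrm{NM}_k(K_{r,s}))$ is a tensor product of two hook representations.

Shareshian and Wachs identified the restriction to $S_{n-1}$ of the module in Problem 3 (see [LSW]). Lee [Le] solved Problem 1 when one vertex class is a single vertex.

For arbitrary $G$, Holmsen and Lee [HL] proved that $\mathrm{NM}_k(G)$ is $(3k-3)$-Leray, meaning that its induced subcomplexes have no homology in degrees at least $3k-3$. They obtained $2k-2$ for bipartite $G$, and they gave a graph for which homology occurs in two degrees. For bipartite $G$, the stronger property of $(2k-2)$-collapsibility follows from work of Aharoni, Holzman and Jiang [AHJ]. Shan, Lu and Wang [SLW] recently showed that the bipartite Leray bound is attained whenever $G$ has a cycle of length at least $2k$.

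To my knowledge, all four problems have remained open in general. This paper solves them.

### New results

An *odd set* is a set $S\subseteq V$ of odd size at least 3. For any set of odd size put $\|S\|=(|S|-1)/2$. A matching is *tight on $S$* if it has $\|S\|$ edges inside $S$.

Let $\mathcal L$ be a laminar family of odd sets, so any two members are nested or disjoint. The *children* of $S\in\mathcal L$ are the maximal members of $\mathcal L$ properly contained in $S$, together with the singletons of $S$ that lie in none of these. They form a graph, in which two children are adjacent if an edge of $G$ joins them. We call $\mathcal L$ a *blossom family* if each such graph is factor-critical, meaning that deleting any one vertex leaves a graph with a perfect matching.

The **blossom complex** $\mathcal B_m(G)$ has as its faces the disjoint unions $A\sqcup\mathcal L$, written $(A,\mathcal L)$, such that:

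- $A\subseteq V$ and $\mathcal L$ is a blossom family;
- some matching with at most $m$ edges covers $A$ and is tight on every member of $\mathcal L$.

**Theorem A.** For every $G$, the complex $\mathrm{NM}_k(G)$ is $\mathrm{Aut}(G)$-equivariantly homotopy equivalent to $\mathcal B_{k-1}(G)$. The latter has dimension at most $3k-4$.

Let $u$ be the unique power series in $x_1,\dots,x_t$ with zero constant term such that
$$\sinh u=\sum_{i=1}^t\ \sum_{\substack{a>b\ge0\\ a+b\text{ odd}}}\frac{x_i^a(u-x_i)^b}{a!\,b!}.\tag{1}$$
The equation determines $u$ recursively, starting from the linear term $x_1+\dots+x_t$.

**Theorem B.** Let $G=K_{s_1,\dots,s_t}$, with $t\ge3$ nonempty classes and $n\ge2k$. Then $\mathrm{NM}_k(G)$ is homotopy equivalent to a wedge of spheres of dimension $3k-4$. The number of spheres, which may be zero, is $(s_1-1)!\,s_2!\cdots s_t!$ times the coefficient of $x_1^{s_1-1}x_2^{s_2}\cdots x_t^{s_t}$ in
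$$(-1)^{k-1}\sum_{j\ge0}\ \sum_{\substack{a\ge0,\ b\ge1\\ a+b=n-2k+1+2j}}\binom aj\binom{b-1}j\frac{x_1^a(u-x_1)^b}{a!\,b!}.$$

For $n<2k$ the complex is a simplex, and the case $t=2$ is in [LSW]. So Theorem B settles Problem 1. When all $s_i=1$, we have $u\equiv\operatorname{arcsinh}(\sum x_i)$ modulo the squares $x_i^2$, and we recover the main theorem of [LSW]. As further examples, $\mathrm{NM}_3(K_{2,2,2})\simeq\bigvee_3S^5$ and $\mathrm{NM}_4(K_{2,3,3})\simeq\bigvee_{19}S^8$.

For even $n$, let $T_n$ be the simplicial complex of trees with $n$ labelled leaves and all internal degrees even and at least 4. A tree is identified with the set of splits of the leaves given by its internal edges. Equivalently, the faces are the compatible families of splits into two odd sets. The poset of nonempty faces of $T_n$ is Hanlon's poset, denoted $\mathcal L_n^{(2)}$ in [LSW].

We use the symmetric function notation of [Ma]. Let $\Theta$ be the plethystic inverse of $h_1+h_3+h_5+\cdots$, a series studied in [CHR].

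**Theorem C.** Take homology over $\mathbb Q$.

1. For $r,s\ge k$, as $S_r\times S_s$-modules,
$$\widetilde H_{2k-3}(\mathrm{NM}_k(K_{r,s}))\cong S^{(r-k+1,1^{k-1})}\otimes S^{(s-k+1,1^{k-1})}.$$
2. For $n\ge2k$, the Frobenius characteristic of $\widetilde H_{3k-4}(\mathrm{NM}_k(K_n))\otimes\mathrm{sgn}$ is the degree $n$ part of
$$(-1)^{k-1}\sum_{j\ge0}s_{(2j+1,\,1^{n-2k+1})}[\Theta].$$
3. The complex $\mathrm{NM}_k(K_{2k})$ is $S_{2k}$-equivariantly homotopy equivalent to the join $\partial\Delta^{2k-1}*T_{2k}$. Consequently
$$\widetilde H_{3k-4}(\mathrm{NM}_k(K_{2k}))\cong\widetilde H_{k-3}(T_{2k})\otimes\mathrm{sgn}.$$

An *elementary $d$-collapse* takes a face of size at most $d$ that lies in a unique facet, and deletes all faces containing it. A complex is *$d$-collapsible* if such steps reduce it to $\{\emptyset\}$. This implies that it is $d$-Leray [We].

**Theorem D.** For every $G$, the complex $\mathrm{NM}_k(G)$ is $(3k-3)$-collapsible. More precisely, if $g\ge1$ and $G$ has no odd cycle shorter than $2g+1$, then it is $\bigl(2k-2+\max(0,k-g)\bigr)$-collapsible.

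By [LSW], the bound $3k-3$ is optimal for $K_n$ with $n\ge2k$.

The common tool is Edmonds' matching polytope. For bipartite perfect matchings, a related use of the Birkhoff polytope appears in [BN].

## 2. The blossom complex

The *blocks* of a laminar family $\mathcal L$ are its maximal members, together with the singletons of $V$ that lie in no member. Let $G/\mathcal L$ be the graph obtained by contracting the blocks. For a pair $(A,\mathcal L)$ write
$$m'=m-\sum_{B\text{ a block}}\|B\|,\qquad A'=\{\text{blocks contained in }A\}.$$

The following lemma is the usual shrinking and expanding of blossoms.

**Lemma 2.1.**

(a) A laminar family $\mathcal L$ of odd sets is a blossom family if and only if, whenever $v\in S\in\mathcal L$, some perfect matching of $G[S-v]$ is tight on all members of $\mathcal L$ contained in $S$.

(b) For a blossom family $\mathcal L$, we have $(A,\mathcal L)\in\mathcal B_m(G)$ if and only if some matching of $G/\mathcal L$ with at most $m'$ edges covers $A'$.

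*Proof.* A matching that is tight on $T$ leaves exactly one vertex of $T$ unmatched within $T$. So a matching as in (a) projects to a perfect matching of the children of $S$ that do not contain $v$.

Conversely, lift a perfect matching of those children to edges of $G$. The ends of these edges, together with $v$, single out one vertex in each child. Match the rest of each child by induction. This proves (a).

For (b), project and lift in the same way. When lifting, single out a vertex outside $A$ in each uncovered block. ∎

By (a), subfamilies of blossom families are blossom families. Hence $\mathcal B_m(G)$ is a simplicial complex.

**Lemma 2.2.** Suppose a matching $M$ is tight on a nonempty laminar family $\mathcal L$ of odd sets, each with $\|S\|\ge g\ge1$. Then $|\mathcal L|\le|M|-g+1$.

*Proof.* A member with $2j+1$ children contains exactly $j\ge1$ edges of $M$ that lie in no child. These edge sets are disjoint for different members. A minimal member has $j\ge g$. ∎

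In particular, faces of $\mathcal B_m(G)$ have size at most $2m+m$. This gives the dimension bound in Theorem A.

We use three published results.

- **Edmonds' theorem** [Ed]. The convex hull $P$ of the incidence vectors $\chi^M$ of matchings consists of the vectors $x\ge0$ satisfying the *constraints*
$$\sum_{e\ni v}x_e\le1\quad(v\in V),\qquad \frac1{\|S\|}\sum_{e\subseteq S}x_e\le1\quad(S\text{ an odd set}).$$
- **Equivariant Whitehead theorem** [Br]. For a finite group, an equivariant map of equivariant CW complexes is an equivariant homotopy equivalence if it is a homotopy equivalence on the fixed set of every subgroup.
- **Equivariant fibre lemma** [TW]. An equivariant map $f:\mathcal P\to\mathcal Q$ of finite posets is an equivariant homotopy equivalence if each $f^{-1}(\mathcal Q_{\le q})$ is equivariantly contractible for the stabilizer of $q$.

*Proof of Theorem A.* For $x\ge0$, let $\rho(x)$ be the largest left-hand side of a constraint. This function is convex, positively homogeneous, and positive for $x\ne0$. Put
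$$X=\Bigl\{x\ge0:\rho(x)=1,\ \sum_ex_e\le m\Bigr\}.$$
This is a union of faces of the polytope $P_m=P\cap\{\sum x_e\le m\}$. We compare both complexes with $X$.

**Step 1: $\mathrm{NM}_k(G)\simeq X$.** Let $\Delta$ be the standard simplex in $\mathbb R^E$. Rescaling identifies $X$ with $X'=\{x\in\Delta:\rho(x)\ge1/m\}$. The complement $Q=\Delta\setminus X'$ is convex, and it contains $\chi^M/k$ for every matching $M$ of size $k$.

If $x\in|\mathrm{NM}_k(G)|$, then $x/\rho(x)$ is a convex combination of matchings in the support of $x$. Hence $1/\rho(x)\le m$. Thus $|\mathrm{NM}_k(G)|\subseteq X'$.

Fix a subgroup $\Gamma\le\mathrm{Aut}(G)$ and a matching $M$ of size $k$. Let $q\in Q$ be the average of the $\Gamma$-translates of $\chi^M/k$. For $x\in(X')^\Gamma$ and $s\in[0,1]$, define
$$\lambda(x)=\min_{e:\,q_e>0}\frac{x_e}{q_e},\qquad x_s=\frac{x-s\lambda(x)q}{1-s\lambda(x)}.$$
Here $\lambda(x)<1$, because $x\ne q$. The point $x$ lies on the segment from $q$ to $x_s$, so $x_s\notin Q$.

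This homotopy fixes $|\mathrm{NM}_k(G)|^\Gamma$, where $\lambda=0$, and it never enlarges supports. At $s=1$ the support is $\Gamma$-invariant and does not contain the support of $q$. It therefore does not contain $M$.

Performing these homotopies for all $M$ in turn deformation retracts $(X')^\Gamma$ onto $|\mathrm{NM}_k(G)|^\Gamma$. The equivariant Whitehead theorem completes Step 1.

**Step 2: $\mathcal B_m(G)\simeq X$.** Send a nonempty face $\sigma$ of $\mathcal B_m(G)$ to the face of $P_m$ on which the constraints indexed by $\sigma$ are equalities. This is an equivariant order-reversing map to the poset of nonempty faces contained in $X$.

Fix such a face $F$. Let $A_F$ and $\mathcal S_F$ be the sets of vertices and odd sets whose constraints are equalities on $F$. They are not both empty. The relevant fibre is the face poset of the subcomplex $\mathcal B_F$ induced on $A_F\sqcup\mathcal S_F$.

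We show that $\mathcal B_F$ has a nonempty simplex as a join factor, and that this simplex is invariant under the stabilizer of $F$. Then $\mathcal B_F$ contracts equivariantly to the barycentre of that simplex, and the fibre lemma applies.

Write a relative interior point of $F$ as a convex combination of matchings $M_1,\dots,M_r$, with positive coefficients. A constraint is an equality on $F$ exactly when it is an equality for every $M_i$. Some $M_i$ has at most $m$ edges. So the faces of $\mathcal B_F$ are all pairs $(A,\mathcal L)$ with $A\subseteq A_F$ and $\mathcal L\subseteq\mathcal S_F$ a blossom family. If $A_F\ne\emptyset$, it is the required simplex.

Suppose $A_F=\emptyset$. Then every vertex $v$ is missed by some $M_i$, which we call $M^v$. If $v\in S\in\mathcal S_F$, then $M^v$ matches $S-v$ perfectly. By Lemma 2.1(a), every laminar subfamily of $\mathcal S_F$ is a blossom family.

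Let $S,T\in\mathcal S_F$ share a vertex $v$. Since $M^v$ matches both $S-v$ and $T-v$ perfectly, it matches $(S\cap T)-v$ perfectly. So $|S\cap T|$ is odd. Each $M_i$ then has at least
$$\|S\|+\|T\|-\|S\cap T\|=\|S\cup T\|$$
edges inside $S\cup T$, and therefore $S\cup T\in\mathcal S_F$.

It follows that a maximal member of $\mathcal S_F$ contains every member that it meets. The maximal members form the required simplex. ∎

## 3. Complete multipartite graphs

### 3.1 Acyclic matchings

Every poset in this section is isomorphic to a family of finite sets ordered by inclusion, with rank equal to cardinality up to a constant. We say that it has **level $\ell$** if it has an acyclic matching whose unmatched elements all have rank $\ell$. It is **null** if it has a perfect acyclic matching. A null family, such as the empty family, has every level.

We use the following standard facts; see [Jo, Chapter 4] and [HL, §2.1].

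- **Toggling $x$.** Match $\sigma-x$ with $\sigma+x$ whenever both belong to the family. Any acyclic matching on the *survivors* extends this to an acyclic matching.
- **Fixing monotone data.** Acyclic matchings on the fibres of an order-preserving or order-reversing map to a poset combine to an acyclic matching. In particular, an up-set and its complement may be treated separately.
- **Products.** Levels add under products.
- **Forman's theorem.** A simplicial complex, including its empty face and ranked by cardinality, that has level $\ell\ge1$ is homotopy equivalent to a wedge of $(\ell-1)$-spheres. A complex collapses to a subcomplex if their difference is null.

Ordered set partitions are ordered by refinement, with finer partitions larger. Their rank is the number of parts.

Deleting an element $e$ is monotone, so we may fix the ordered partition $(X_1,\dots,X_r)$ of the other elements. The possible positions of $e$ are then
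$$\text{gap},\ X_1,\ \text{gap},\ \dots,\ X_r,\ \text{gap},$$
where a gap means that $e$ forms its own part. In this order they form a path in the Hasse diagram. Hence a run of consecutive positions with a part at one end and a gap at the other is null. We call this argument **sliding $e$**.

**Lemma 3.1.** Let $K$ be a nonempty finite poset and let $\alpha,\beta\subseteq K$. Let $\mathcal O$ consist of the ordered partitions of $K$ such that:

- $x<y$ forces $x$ to lie in an earlier part than $y$;
- the first part is not contained in $\alpha$, and the last part is not contained in $\beta$.

(a) Suppose $e$ is a minimal element of $K$ lying in $\alpha$, or a maximal element lying in $\beta$. Unless $e$ is isolated in $K$ and belongs to $\alpha\cap\beta$, the family $\mathcal O$ is null.

(b) If no minimal element lies in $\alpha$ and no maximal element lies in $\beta$, then $\mathcal O$ has level $|K|$.

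*Proof.* (a) By symmetry, assume that $e\in\alpha$ is minimal. Slide $e$, and consider a nonempty fibre. The first gap is forbidden.

If $e$ is not isolated, its allowed positions run from $X_1$ to the gap before the first part containing an element above $e$. If $e$ is isolated, then $e\notin\beta$. Its allowed positions then run to the last gap, starting at $X_1$ if $X_r\not\subseteq\beta$ and at $X_r$ otherwise. In each case the fibre is null.

(b) The end conditions hold automatically, so we drop them and induct on $|K|$. The case $|K|=1$ is trivial. Choose a minimal element $e$. The partitions with first part $\{e\}$ form an up-set, isomorphic to the family for $K-e$ with rank shifted by one. The complement is null by sliding $e$. ∎

Now let $\Omega$ be a nonempty finite set with a symmetric relation, called *compatibility*. A *clique* is a set of pairwise compatible elements.

**Corollary 3.2.** Let $\alpha,\beta\subseteq\Omega$ be disjoint. The family of ordered partitions of $\Omega$ into cliques, with first part not contained in $\alpha$ and last part not contained in $\beta$, has level $|\Omega|$.

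*Proof.* Comparable partitions put each incompatible pair in the same order. Fix these orders and apply Lemma 3.1 to the poset that they generate. ∎

Recording the order of the incompatible pairs is the device of Cartier and Foata [CF]. The next lemma is the reason why three vertex classes suffice in Theorem B.

Distinguish an element $o\in\Omega$. Give each element of $\Omega$ at most two of the colours $1,2,3$, and give $o$ at most one.

An *arrangement* is a partition of $\Omega$ into cliques, placed on a tripod. The part containing $o$ is at the centre. The other parts form three possibly empty sequences, called rays $1,2,3$. Going down in the order on arrangements means merging neighbouring parts. The rank is the number of noncentral parts.

The *tip* in direction $i$ is the outermost part of ray $i$, or the centre if that ray is empty. An arrangement is *admissible* if, for each $i$, the tip in direction $i$ contains an element that does not have colour $i$.

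**Lemma 3.3 (tripod lemma).** The family of admissible arrangements has level $|\Omega|-1$.

*Proof.* By symmetry, assume that $o$ does not have colour 3. The third condition then holds automatically when ray 3 is empty. The centre and rays 1 and 2 form the *line*, which we read from tip 1 to tip 2.

Call an element on the line *loose* if it has colours 1 and 2 and is compatible with every other element on the line. The *core* $K$ is the set of the remaining elements on the line, together with the order of each incompatible pair among them. It contains $o$.

Merging parts can only enlarge the core, and it preserves the recorded orders. So we may fix the core. We regard it as a poset by taking the transitive closure.

Suppose that a minimal element of $K$ has colour 1, or a maximal element has colour 2. Fix ray 3, which also fixes the set $J$ of loose elements. Apply Lemma 3.1(a) to $K\sqcup J$, with the elements of $J$ isolated and with $\alpha,\beta$ given by colours 1 and 2. The exception in that lemma does not arise, since an isolated element with both colours would be loose. So the fibre is null.

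In the remaining case, the first two admissibility conditions say exactly that both end parts of the line meet $K$. Let $\mathcal E$ consist of the arrangements with core $K$ whose loose elements are all central. It is a down-set in the fibre.

Outside $\mathcal E$, fix ray 3 and then the set of noncentral loose elements. Slide one of these elements along the line. It may take any position from the first part to the last part, except the centre. On each side of the centre these positions form a null run. So the complement of $\mathcal E$ is null.

Let $N$ be the set of elements outside $K$ that have colours 1 and 2 and are compatible with all of $K$. Then $\mathcal E$ is a product of two families.

The first records the ordered partition of $K$ along the line. By Lemma 3.1(b) it has level $|K|-1$, since the centre is not counted.

The second records ray 3 and the loose elements, as
$$(Z_1,\dots,Z_s\mid J).$$
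These cliques partition $\Omega\setminus K$, the set $J\subseteq N$ may be empty, and the rank is $s$. If $s>0$, then the outermost part $Z_1$ contains an element without colour 3.

If $K=\Omega$, this family has level 0. Otherwise, match $(Z_1,\dots,Z_s\mid J)$ with $(Z_1,\dots,Z_s,J\mid\emptyset)$ whenever $J\ne\emptyset$. This is allowed because no element of $N$ has colour 3. It toggles the set $\Omega\setminus K$ in the chain of partial unions of the $Z_i$.

The survivors have $J=\emptyset$ and $Z_s\not\subseteq N$. By Corollary 3.2 they have level $|\Omega\setminus K|$. Adding the two levels gives $|\Omega|-1$. ∎

### 3.2 Balanced sets and crossing chords

Consider a finite set of points, each of which has one colour or is colourless. A subset is *balanced* if no colour occurs on more than half of its points. A balanced even subset is *$i$-saturated* if exactly half of its points have colour $i$. The empty set is $i$-saturated for every $i$.

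Place the points on a circle so that the points of each colour are consecutive. For $X=\{p_1,\dots,p_{2j}\}$ in cyclic order, let
$$\mu(X)=\{p_ip_{i+j}:1\le i\le j\}.$$
This is the unique perfect matching of $X$ by pairwise crossing chords. The construction comes from the triangulation of the second hypersimplex in [DST].

The set $X$ is balanced if and only if no chord of $\mu(X)$ joins two points of the same colour. A balanced $X$ is $i$-saturated if and only if every chord of $\mu(X)$ has an end of colour $i$.

For a partition of the points into even sets, let $\mu$ be the union of the matchings of its parts.

**Lemma 3.4.** When parts are merged, either $\mu$ is unchanged or its number of crossings strictly increases.

*Proof.* Within a merged part, repeatedly replace two noncrossing chords by the crossing pair on the same four points. Any other chord separates these four points as $0+4$, $1+3$ or $2+2$. In the first two cases its number of crossings with the pair does not change. In the third case it crosses both new chords. So each replacement increases the total, and the process ends at the pairwise crossing matching. ∎

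We may therefore fix $\mu$ as monotone data. Partitions into balanced even sets then become partitions of $\mu$ into cliques, where two chords are compatible if they cross. A chord carries the colours of its ends. We call this **passing to chords**.

### 3.3 Blossoms in a complete multipartite graph

Let $G$ be as in Theorem B, and call its vertex classes colours. A singleton has the colour of its vertex. Larger sets are treated as colourless.

A complete multipartite graph on $2j$ vertices has a perfect matching if and only if every class has size at most $j$. Hence one on $2j+1\ge3$ vertices is factor-critical if and only if every class has size at most $j$. Also, a vertex set containing two colours is adjacent to every vertex outside it. By induction from the minimal members, *a laminar family of odd sets is a blossom family if and only if the children of each member form a balanced set*.

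For $B\subseteq V$ of odd size, let $\mathcal R(B)$ consist of the blossom families on $B$ whose only block is $B$. Thus $\mathcal R(B)=\{\emptyset\}$ when $|B|=1$.

**Lemma 3.5.** The family $\mathcal R(B)$ has level $\|B\|$.

*Proof.* We induct on $|B|$. Let $|B|\ge3$, and choose $v\in B$, of colour $i$ say. The members avoiding $v$ have a block partition $W$ of $B-v$. This partition is monotone data, so fix it.

The fibre is the product of the families $\mathcal R(w)$, for $w\in W$, and the family of possible chains $S_1\subset\dots\subset S_r=B$ of members containing $v$.

Record the children of each $S_j$ that lie in $W$. The chains become ordered partitions of $W$ into balanced even sets whose first part is not $i$-saturated. Pass to chords and apply Corollary 3.2 with $\beta=\emptyset$. This factor has level $|W|/2$. The total level is $\sum_{w\in W}\|w\|+|W|/2=\|B\|$. ∎

Put $\delta=n-2m\ge2$. Every blossom family has $\delta+2m'$ blocks. Let $\mathcal C$ consist of the pairs $(A,\mathcal L)$ such that $\mathcal L$ is a blossom family and
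$$|A'|\le2m',\qquad A'\text{ has at most }m'\text{ members of each colour}.\tag{2}$$

**Lemma 3.6.** The family $\mathcal C$ is a simplicial complex that collapses to $\mathcal B_m(G)$.

*Proof.* Removing a maximal member of $\mathcal L$ with $2j+1$ children raises $m'$ by $j$. It raises $|A'|$ by at most $2j$ and each colour count by at most $j$. Other removals clearly preserve (2). So $\mathcal C$ is a complex, and it contains $\mathcal B_m(G)$ by Lemma 2.1(b).

To treat the difference, fix $\mathcal L$ with $m'\ge0$.

Suppose $\nu(G/\mathcal L)\ge m'$. Then the sum of $\min(|C|,m')$ over the classes $C$ of $G/\mathcal L$ is at least $2m'$. So every $A'$ satisfying (2) extends to a balanced set of $2m'$ blocks, which has a perfect matching. The difference is empty in this case.

Suppose $\nu(G/\mathcal L)<m'$. A maximum matching misses at least two blocks, and all missed blocks have the same colour $i$. Each of its edges has an end of colour $i$, since otherwise it could be augmented. So the number $b$ of blocks not of colour $i$ equals $\nu(G/\mathcal L)$ and is less than $m'$.

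Membership in $\mathcal C$ now says just that $A'$ has at most $m'$ members of colour $i$. Membership in $\mathcal B_m(G)$ says that it has at most $b$. Toggling any vertex of another colour shows that the difference is null. ∎

### 3.4 Proof of Theorem B

We show that $\mathcal C$ has level $3m$. Label the vertices $1,\dots,n$ so that vertex $i$ has colour $i$ for $i=1,2,3$. Write $D=V\setminus A$, and let $B_v$ be the block containing $v$. Call a face *pinned* if $B_1=\{1\}$ and $A'$ has exactly $m'$ members of colour 1.

**Step 1: toggle the vertices $1,2,\dots,n$ in order.**

After toggling 1, the survivors are the faces with $D\cap B_1=\{1\}$ that are pinned or have $|A'|=2m'$.

Toggling 2 does not affect whether a face is pinned. A pinned face survives exactly when $D\cap B_2=\{2\}$ and $|A'|=2m'$. An unpinned face survives exactly when $B_2=B_1$ or $D\cap B_2\subseteq\{2\}$.

All survivors now have $|A'|=2m'$, so no later toggle changes $A'$. In any block $B\notin A'$ other than $B_1$ and $B_2$, the set $D\cap B$ is an arbitrary nonempty subset. The later toggles leave only $\{\min B\}$.

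The final survivors are therefore described by three conditions:

- $A'$ is a balanced set of $2m'$ blocks;
- $D$ consists of the minima of the other $\delta$ blocks, and $1\in D$;
- if the face is pinned, then $2\in D$.

All of them have $|A|=2m$. Fix $D$. It remains to show that the possible $\mathcal L$ form a family of level $m$.

**Step 2: a cancellation.**

$(\dagger)$ *For fixed $D$, the unpinned survivors form a null family.*

To see this, fix the blocks $B_v$ for $v\in D-1$. Their complement is $S=B_1\cup\bigcup A'$. Since the face is unpinned, $S\ne\{1\}$.

If $S\notin\mathcal L$, then being unpinned says exactly that $A'\cup\{B_1\}$ is balanced. So $S$ may be added, and the result is unpinned. If $S\in\mathcal L$, then deleting it gives an unpinned survivor for the same reason. Toggling $S$ proves $(\dagger)$.

**Step 3: reduction to the tripod lemma.**

If $2\notin D$, all survivors are unpinned and we are done by $(\dagger)$. So assume $2\in D$, and put $D_0=D\cap\{1,2,3\}$.

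Fix the blocks $B_v$ for $v\in D\setminus D_0$, and let $U$ be the complement of their union. Since each such $v$ is the minimum of its block, $U$ contains $1,2,3$. The fixed blocks contribute factors $\mathcal R(B_v)$, of level $\|B_v\|$.

The remaining factor $\mathcal F$ consists of the blossom families on $U$ in which the vertices of $D_0$ lie in distinct blocks and the other blocks form a balanced even set $A'$. We must show that $\mathcal F$ has level
$$m-\sum_{v\in D\setminus D_0}\|B_v\|=\frac{|U|-|D_0|}2.$$

In both cases below, $W$ denotes the block partition of $U\setminus\{1,2,3\}$ given by the members avoiding $1,2,3$. Fixing $W$ splits off factors $\mathcal R(w)$ of total level
$$\frac{|U|-3-|W|}2.\tag{3}$$
We represent each member that meets $\{1,2,3\}$ by the set of its children in $W$. When applying Lemma 3.3, we ignore chord colours other than $1,2,3$.

*Case 1: $D_0=\{1,2,3\}$.* Fix $W$. Place the chain of members containing $i$ on ray $i$, with the smallest member outermost. Place $A'$, which may be empty, at the centre. Deleting a member merges two neighbouring parts.

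The conditions are that all parts are balanced and even, and that the tip of a nonempty ray $i$ is not $i$-saturated.

Pass to chords, and add to the centre a formal colourless element $o$ that is compatible with everything. We obtain exactly the admissible arrangements of a set of size $|W|/2+1$. Lemma 3.3 gives level $|W|/2$. Adding (3) gives $(|U|-3)/2$, as required.

*Case 2: $D_0=\{1,2\}$.* First we check that the pinned families form an up-set in $\mathcal F$. The family $\mathcal F$ is closed under deleting members, by the count in the proof of Lemma 3.6. Adding a nonmaximal member does not change the blocks. So it suffices to consider adding to a pinned family one new maximal member, with $2j+1$ children.

This lowers $|A'|$ by $2j$. If the new member contained vertex 1, it would remove at most $j-1$ blocks of colour 1 from $A'$. That would leave $A'$ unbalanced. So it avoids vertex 1 and removes at most $j$ such blocks, and the family stays pinned.

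By the toggle in $(\dagger)$, we may therefore restrict to pinned families. Among these, toggle $T=U-1$.

Adding $T$ could fail only if $B_2=\{2\}$ and $A'$ were 2-saturated as well as 1-saturated. This is impossible, since vertex 3 would then lie in a member of $A'$. Hence the survivors are the families in $\mathcal R(T)$ such that
$$\text{the children of $T$ not containing 2 form a set that is not 1-saturated.}\tag{4}$$

Now fix $W$. Let $S_0$ be the smallest member containing both 2 and 3. Form a tripod as follows.

- Ray 1 holds the members strictly containing $S_0$, with $T$ outermost.
- Ray 2 holds the members containing 2 but not 3, with the smallest outermost.
- Ray 3 holds the members containing 3 but not 2, with the smallest outermost.
- The centre holds the children of $S_0$ in $W$, together with a new colourless point $\infty$.

All parts are even, and the family can be recovered from the tripod. Deleting a member other than $T$ merges two neighbouring parts.

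The blossom conditions say that all parts are balanced and that, for $i=2,3$, the tip in direction $i$ is not $i$-saturated. This includes the case where that tip is the centre. Condition (4) says the same for $i=1$.

Pass to chords on $W\cup\{\infty\}$, and let $o$ be the chord ending at $\infty$. It has at most one colour, so Lemma 3.3 applies. The number of members represented is one more than the rank of the arrangement. So this factor has level $(|W|+1)/2$. Adding (3) gives $(|U|-2)/2$, as required.

Thus $\mathcal C$ has level $3m$. By Theorem A and Lemma 3.6, $\mathrm{NM}_k(G)$ is homotopy equivalent to a wedge of spheres of dimension $3m-1=3k-4$.

**Step 4: the number of spheres.**

This number is $(-1)^m\sum_{\sigma\in\mathcal C}(-1)^{|\sigma|}$. By Step 1 and $(\dagger)$, only the pinned survivors need to be counted.

Fix a blossom family $\mathcal L$ on $V-1$, and put $j=m'\ge0$. Suppose it has $a$ blocks of colour 1 and $b$ other blocks. Then $a+b=n-2k+1+2j$. A pinned survivor is obtained by choosing, for $A'$, exactly $j$ of the first $a$ blocks and $j$ of the other blocks, excluding $B_2$. So the number of spheres is
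$$(-1)^m\sum_{\mathcal L}(-1)^{|\mathcal L|}\binom aj\binom{b-1}j.\tag{5}$$

Let $u$ be the exponential generating function of pairs $(B,\mathcal L)$ with $\mathcal L\in\mathcal R(B)$. Here $x_i$ marks vertices of colour $i$, and the weight is $(-1)^{|\mathcal L|}$.

Then $\sinh u$ counts collections of an odd number of such blocks. The right side of (1) counts the unbalanced collections. The balanced ones cancel in pairs: a balanced collection of at least three blocks is paired with the single colourless block obtained by adding their union. So $u$ satisfies (1).

Collections with $a$ blocks of colour 1 and $b$ other blocks have generating function $x_1^a(u-x_1)^b/(a!\,b!)$. Substituting this in (5) gives the stated formula. ∎

## 4. Proof of Theorem C

Write $\mathrm{std}_r$ for the standard $(r-1)$-dimensional representation of $S_r$. Recall that $\bigwedge^j\mathrm{std}_r=S^{(r-j,1^j)}$.

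### Part 1

A bipartite graph has no nonempty blossom family. So $\mathcal B_m(K_{r,s})$ consists of the vertex sets with at most $m$ vertices on each side. It is the join of the $(m-1)$-skeleta of two simplices. These skeleta have reduced homology $\bigwedge^m\mathrm{std}_r$ and $\bigwedge^m\mathrm{std}_s$, both in degree $m-1$. Theorem A and the Künneth formula for joins give the result. ∎

### Part 2

In $K_n$ every laminar family of odd sets is a blossom family. By Lemma 2.1(b), the pair $(A,\mathcal L)$ is a face exactly when $D=V\setminus A$ meets at least $\delta=n-2m$ blocks.

Fix $\gamma\in S_n$. For an invariant set $Y$, let $c(Y)$ be the number of cycles of $\gamma$ on $Y$. The homology is concentrated in degree $3m-1$, so Theorem A and the Hopf trace formula give
$$(-1)^m\operatorname{tr}(\gamma\mid\widetilde H_{3m-1})=\sum_{(A,\mathcal L)\text{ invariant}}(-1)^{c(A)+c(\mathcal L)}.\tag{6}$$

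Fix an invariant $\mathcal L$, with block partition $\pi$ of size $\delta+2j$. We have $(-1)^{c(A)}=(-1)^n\operatorname{sgn}(\gamma)(-1)^{c(D)}$. For each orbit of blocks, the sum of $(-1)^{c(Y)}$ over the nonempty invariant subsets $Y$ of its union is $-1$. Hence
$$\sum_A(-1)^{c(A)}=(-1)^n\operatorname{sgn}(\gamma)\sum_{q\ge\delta}(-1)^q\operatorname{tr}\bigl(\gamma\mid\textstyle\bigwedge^q\mathbb Q^\pi\bigr).$$
This sum telescopes, because $\bigwedge^q\mathbb Q^\pi=\bigwedge^q\mathrm{std}\oplus\bigwedge^{q-1}\mathrm{std}$. Since $n\equiv\delta\pmod2$, we get
$$\sum_A(-1)^{c(A)}=\operatorname{sgn}(\gamma)\,\chi^{(2j+1,1^{\delta-1})}(\gamma|_\pi).\tag{7}$$

For odd $r$, define a class function on $S_r$ by $\theta_r(\gamma)=\sum(-1)^{c(\mathcal L)}$, summed over the invariant $\mathcal L\in\mathcal R([r])$. Put $\Theta'=\sum_r\operatorname{ch}\theta_r$.

We use the cycle-index form of plethysm (see [Ma, Chapter I, §8 and Appendix A]). For a class function $\chi$ on $S_p$, the series $(\operatorname{ch}\chi)[\Theta']$ is the characteristic of
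$$\gamma\longmapsto\sum_\pi\chi(\gamma|_\pi)\prod_O\theta_{|B_O|}\bigl(\gamma^{|O|}|_{B_O}\bigr).$$
Here $\pi$ runs over the invariant partitions into $p$ blocks of odd size, $O$ runs over the orbits of blocks, and $B_O$ is a block in $O$.

The product equals the sum of $(-1)^{c(\mathcal L)}$ over the invariant families with block partition $\pi$. So (6) and (7) give the claimed formula, with $\Theta'$ in place of $\Theta$.

Finally, deleting the top member of a family in $\mathcal R([r])$ gives
$$\Theta'=h_1-\sum_{j\ge1}h_{2j+1}[\Theta'].$$
Thus $\Theta'=\Theta$. ∎

### Part 3

Let $G=K_n$ with $n=2k$. Define
$$C=\{w\in\mathbb R^E:w(M)\ge0\text{ for every perfect matching }M\}.$$
Let $C_-$ be the set of $w\in C$ with a negative coordinate. Let $C_0$ be the set of $w\in C$ for which every edge lies in a perfect matching of weight zero. Note that $C_0\setminus\{0\}\subseteq C_-$.

**Step 1: $C_-\simeq\mathrm{NM}_k(K_n)$.** The negative edges of $w\in C_-$ contain no perfect matching. So normalizing the negative part of $w$ gives a map $f:C_-\to|\mathrm{NM}_k(K_n)|$.

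In the other direction, send the barycentre of a face $H$ to the vector equal to $-1$ on $H$ and $k$ elsewhere. This vector lies in $C$. Extend linearly over the barycentric subdivision to a map $s$. On the simplex of a chain $H_1\subset\dots\subset H_r$, the values of $s$ are negative on $H_1$ and positive outside $H_r$.

It follows that $s$ maps into $C_-$ and that $fs$ maps each face into itself. Also, $w$ and $sf(w)$ have a negative coordinate in common. Straight-line homotopies therefore show that $f$ and $s$ are equivariant homotopy inverses.

**Step 2: $C_0\setminus\{0\}\simeq C_-$.** We lower coordinates, as in the theory of tight spans [Dr]. Fix $\Gamma\le S_n$. For each $\Gamma$-orbit $O$ of edges in turn, replace $w\in C^\Gamma$ by
$$w-\Bigl(\min_{M\cap O\ne\emptyset}\frac{w(M)}{|M\cap O|}\Bigr)\chi^O,$$
where $M$ runs over perfect matchings.

This operation is continuous, preserves $C^\Gamma$, and fixes $C_0^\Gamma$. After it, every edge of $O$ lies in a perfect matching of weight zero, and later operations preserve this property.

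The composite is a retraction onto $C_0^\Gamma$ that never increases a coordinate. The straight-line homotopy thus deformation retracts $C_-^\Gamma$ onto $(C_0\setminus\{0\})^\Gamma$. Now apply the equivariant Whitehead theorem.

**Step 3: identification of $C_0$.** Let $Y$ consist of the pairs $(y,z)$ where $y\in\mathbb R^V$, the vector $z\ge0$ is supported on a face of $T_n$, and $\sum y_v+\sum z_\sigma=0$. Define
$$\Phi(y,z)_{ab}=y_a+y_b+\sum_{\sigma\text{ separates }a,b}z_\sigma.$$
We claim that $\Phi$ is a bijection from $Y$ to $C_0$.

Every perfect matching crosses every split into odd sets, so $\Phi(Y)\subseteq C$. Given leaves $a,b$ of the tree supporting $z$, pair up the edges at each internal node, with consecutive edges of the $a$–$b$ path paired together. This decomposes the tree into leaf-to-leaf paths. Their ends form a perfect matching that contains $ab$ and crosses each split exactly once. So $\Phi(Y)\subseteq C_0$.

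For surjectivity we use the laminar dual form of Edmonds' perfect matching theorem [Ed; Sc, Chapters 25–26]. It says that the minimum $w$-weight of a perfect matching equals $\sum y_v+\sum z_\sigma$ for some $y\in\mathbb R^V$ and some $z\ge0$ supported on compatible splits into odd sets, with $\Phi(y,z)\le w$. For $w\in C_0$ this minimum is zero, so $(y,z)\in Y$. Every edge lies in a perfect matching $M$ with $0=w(M)\ge\Phi(y,z)(M)\ge0$. Hence $\Phi(y,z)=w$.

For injectivity, add the same large constant to all leaf weights in two representations of $w$. A tree with positive edge lengths and no vertices of degree two is determined, together with its lengths, by the distances between its leaves [Bu]. So the two representations agree.

Thus $\Phi$ is a continuous, positively homogeneous bijection between closed cones, and hence a homeomorphism. It is equivariant.

Subtracting the mean from $y$ identifies $Y$ with the product of the real standard representation and the cone over $T_n$. Therefore $Y\setminus\{0\}$ is equivariantly homotopy equivalent to $\partial\Delta^{n-1}*T_n$. The homology statement follows, since $\widetilde H_{n-2}(\partial\Delta^{n-1})=\mathrm{sgn}$. ∎

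## 5. Proof of Theorem D

We follow Wegner's sweeping argument [We], which was adapted to fractional matchings in [AHJ]. We apply it to Edmonds' dual program and use the standard uncrossing of odd sets [Sc].

Choose weights $w_e\in(1,1+1/m)$ that are linearly independent over $\mathbb Q$. For $H\subseteq E$, let $R(H)$ be the polyhedron of nonnegative vectors $(y,z)$, indexed by vertices and odd sets, such that
$$y_a+y_b+\sum_{S\supseteq e}z_S\ge w_e\qquad\text{for every }e=ab\in H.\tag{8}$$

Order all vectors lexicographically by the following linear functions:

1. the *cost* $\sum y_v+\sum\|S\|z_S$;
2. the function $-\sum y_v$;
3. the function $-\sum\|S\|^2z_S$;
4. the individual coordinates, in a fixed order.

The points of minimum cost in $R(H)$ form a compact face. So $R(H)$ has a least point $p(H)$, and this point is a vertex. The map $H\mapsto p(H)$ is weakly increasing.

By Edmonds' theorem and linear programming duality, the cost of $p(H)$ is the maximum weight of a matching in $H$. It is less than $k$ exactly when $H\in\mathrm{NM}_k(G)$.

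**The fibres of $p$ are intervals.** Let $p=p(H)$ have $N$ nonzero coordinates. Let $\tau(p)$ be the set of all edges of $G$ whose inequality (8) holds at $p$. Let $\sigma(p)$ be the set of those for which it is an equality.

The weights of the edges in $\sigma(p)$ lie in the rational span of $N$ numbers, so $|\sigma(p)|\le N$. If $p(H')=p$, then $p$ is a vertex of $R(H')$, so at least $N$ edges of $H'$ give equality. Hence $|\sigma(p)|=N$ and
$$\sigma(p)\subseteq H'\subseteq\tau(p).$$
Conversely, for any $H'$ in this interval, the polyhedra $R(H')$ and $R(H)$ agree near $p$. By convexity, $p(H')=p$.

**The collapses.** Process the values of $p$ on $\mathrm{NM}_k(G)$ in decreasing order. When a value $p\ne0$ is reached, the remaining complex is $\{H:p(H)\le p\}$. By monotonicity, its faces containing $\sigma(p)$ are exactly those in the interval $[\sigma(p),\tau(p)]$. Deleting them is an elementary $N$-collapse. At the end only the empty face remains.

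**The bound on $N$.** Let $p(H)=(y,z)$ with $\nu(H)\le m$. Suppose that $S$ and $T$ in the support of $z$ intersect and are not nested. Decrease $z_S$ and $z_T$ by a small $\varepsilon>0$, and compensate as follows, omitting any $z$-term indexed by a singleton.

- If $|S\cap T|$ is odd, increase $z_{S\cap T}$ and $z_{S\cup T}$ by $\varepsilon$. The cost and $y$ are unchanged, and $\sum\|S\|^2z_S$ increases.
- If $|S\cap T|$ is even, increase $z_{S\setminus T}$, $z_{T\setminus S}$ and every $y_v$ with $v\in S\cap T$ by $\varepsilon$. The cost is unchanged, and $\sum y_v$ increases.

Both changes preserve (8), contradicting the minimality of $p(H)$. So the support of $z$ is laminar.

Suppose next that $z_S>0$ and $G[S]$ is bipartite. Then $G[S]$ has a vertex cover of size $\|S\|$. Set $z_S$ to zero and add its former value to $y_v$ for each $v$ in this cover. This preserves (8) and the cost, and it increases $\sum y_v$, which is again a contradiction. So every $S$ in the support contains an odd cycle, and hence $\|S\|\ge g$.

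By complementary slackness, a maximum-weight matching of $H$ covers the support of $y$ and is tight on the support of $z$. It has at most $m$ edges. Lemma 2.2 now gives
$$N\le2m+\max(0,m-g+1)=2k-2+\max(0,k-g).$$
This proves Theorem D. ∎

## References

[AHJ] R. Aharoni, R. Holzman, Z. Jiang, *Rainbow fractional matchings*, Combinatorica 39 (2019), 1191–1202.

[BN] G. Beniamini, N. Nisan, *Bipartite perfect matching as a real polynomial*, arXiv:2001.07642.

[Br] G. E. Bredon, *Equivariant Cohomology Theories*, Lecture Notes in Math. 34, Springer, 1967.

[Bu] P. Buneman, *The recovery of trees from measures of dissimilarity*, in Mathematics in the Archaeological and Historical Sciences, Edinburgh Univ. Press, 1971, 387–395.

[CF] P. Cartier, D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.

[CHR] A. R. Calderbank, P. Hanlon, R. W. Robinson, *Partitions into even and odd block size and some unusual characters of the symmetric groups*, Proc. London Math. Soc. 53 (1986), 288–320.

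[Dr] A. Dress, *Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups*, Adv. Math. 53 (1984), 321–402.

[DST] J. A. De Loera, B. Sturmfels, R. R. Thomas, *Gröbner bases and triangulations of the second hypersimplex*, Combinatorica 15 (1995), 409–424.

[Ed] J. Edmonds, *Maximum matching and a polyhedron with 0,1-vertices*, J. Res. Nat. Bur. Standards 69B (1965), 125–130.

[Ha] P. Hanlon, *Otter's method and the homology of homeomorphically irreducible $k$-trees*, J. Combin. Theory Ser. A 74 (1996), 301–320.

[HL] A. F. Holmsen, S. Lee, *Leray numbers of complexes of graphs with bounded matching number*, J. Combin. Theory Ser. A 189 (2022); arXiv:2003.11270.

[Jo] J. Jonsson, *Simplicial Complexes of Graphs*, Lecture Notes in Math. 1928, Springer, 2008.

[Le] S. Lee, *Topology of complexes of graphs with bounded matching number*, doctoral thesis, KAIST.

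[LSW] S. Linusson, J. Shareshian, V. Welker, *Complexes of graphs with bounded matching size*, J. Algebraic Combin. 27 (2008), 331–349; arXiv:math/0410345.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford Univ. Press, 1995.

[Sc] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[SLW] J. Shan, D. Lu, Z. Wang, *Homology of non-matching complexes under edge additions and applications to their Stanley–Reisner ideals*, arXiv:2609.02621.

[TW] J. Thévenaz, P. J. Webb, *Homotopy equivalence of posets with a group action*, J. Combin. Theory Ser. A 56 (1991), 173–181.

[We] G. Wegner, *$d$-collapsing and nerves of families of convex sets*, Arch. Math. 26 (1975), 317–321.
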